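\documentclass{amsart}
\usepackage{amssymb, mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{}^\N\N}
\newcommand{\PN}{P(\N)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\BT}{\B_\Tau}
\newcommand{\BO}{\B_\Omega}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
\newcommand{\ufin}{\mathsf{U}_{fin}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
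\newtheorem{prob}[thm]{Problem}

\title[Hereditary Borel diagonalizations]{The hereditary Borel diagonalizations
and a Scheepers set of size $\fd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the classes defined by diagonalizations of countable Borel
covers are provably hereditary. Bartoszy\'nski and Tsaban found eleven such classes in their diagram.
We show that under the Continuum Hypothesis none of the other eleven is hereditary.
We also remove the hypothesis NCF from their theorem on Menger's Conjecture: In ZFC,
there is a set of reals of size $\fd$ which has no perfect subset and satisfies
$\sfin(\Gamma,\Omega)$, and hence the Scheepers property. This was open for singular $\fd$.
All finite powers of this set have Menger's property, except possibly when $\cf(\fd)<\fd<\fc$.
\end{abstract}

\maketitle

\section{Introduction}

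\subsection{Selection principles}
For collections $\scrA,\scrB$ of covers of a set of reals $X$, consider the following
assertions about an arbitrary sequence $\cU_0,\cU_1,\dots\in\scrA$.
\begin{itemize}
\item[] $\sone(\scrA,\scrB)$: One can pick $U_n\in\cU_n$ with $\{U_n : n\in\N\}\in\scrB$.
\item[] $\sfin(\scrA,\scrB)$: One can pick finite $\cF_n\sbst\cU_n$ with $\bigcup_n\cF_n\in\scrB$.
\item[] $\ufin(\scrA,\scrB)$: If no $\cU_n$ has a finite subcover, then one can pick finite
$\cF_n\sbst\cU_n$ with $\{\bigcup\cF_n : n\in\N\}\in\scrB$.
\end{itemize}

\subsection{Special covers}
Let $\cU$ be a countable cover of $X$, no member of which contains $X$.
We call $\cU$ an \emph{$\omega$-cover} if every finite subset of $X$ lies in a member of $\cU$.
It is a \emph{$\tau$-cover} if the sets $\{U\in\cU : x\in U\}$, $x\in X$, are infinite and
pairwise comparable under almost inclusion $\as$. It is a \emph{$\gamma$-cover} if it is infinite and these sets are
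cofinite in $\cU$. The collections of countable open covers, $\omega$-covers, $\tau$-covers and $\gamma$-covers
are $\cO\supseteq\Omega\supseteq\Tau\supseteq\Gamma$. Their Borel counterparts are $\B,\BO,\BT,\BG$.
The properties $\ufin(\Gamma,\cO)$ and $\ufin(\Gamma,\Omega)$ are named after Menger and Scheepers, respectively.

The diagram in \cite[Figure 1]{BT} has twenty-two classes. We sort their Borel versions into four groups.
\begin{itemize}
\item[(I)] The ten classes of the form $\Pi(\BG,\scrB)$, where $\Pi\in\{\sone,\sfin,\ufin\}$.
\item[(II)] $\sone(\B,\B)$.
\item[(III)] The ten classes $\sone(\scrA,\BG)$, $\sone(\scrA,\BT)$, $\sone(\scrA,\BO)$,
$\sfin(\scrA,\BT)$, $\sfin(\scrA,\BO)$, where $\scrA\in\{\BT,\BO\}$.
\item[(IV)] $\sone(\BT,\B)$.
\end{itemize}

We identify $\PN$ with the Cantor space, and infinite sets with their increasing enumerations in $\NN$.
The set of finite subsets of $\N$ is denoted $Q$. ``Almost all'' means all but finitely many, and
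$f\le^* g$ means that $f(n)\le g(n)$ for almost all $n$. The least size of a $\le^*$-dominating family is $\fd$.

\subsection{Hereditary properties}
A class is \emph{hereditary} if it contains all subsets of its members.
Bartoszy\'nski and Tsaban \cite{BT} proved that no class in the open case is provably hereditary,
and that the classes in (I) and (II) are hereditary. They asked about the other Borel classes.
We give the complete answer.

\begin{thm}\label{main}
Assume the Continuum Hypothesis. A class in \textup{(I)--(IV)} is hereditary if, and only if, it is in
\textup{(I)} or \textup{(II)}. Thus, these eleven classes are exactly the provably hereditary ones.
\end{thm}

Miller \cite{Mil} settled the classes $\sone(\BO,\BG)$, $\sone(\BO,\BT)$ and $\sfin(\BO,\BT)$.
Miller, Tsaban and Zdomskyy \cite{MTZ} constructed, from the Continuum Hypothesis, two members of
$\sone(\BO,\BG)$ whose product is not Menger. Their method bears directly on
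$\sone(\BO,\BO)$ and $\sfin(\BO,\BO)$, and we claim no novelty for these two classes.
Our contribution concerns the six classes whose first argument is $\BT$.

The examples of \cite{BT} include a counter-example of size $\fd$ to Menger's Conjecture, which
has the Scheepers property if the near coherence of filters (NCF) holds.
In Section \ref{secM} we obtain such an example, with a stronger property, in ZFC (Theorem \ref{menger}).

\section{The Borel case}

Every class in (III) contains $\sone(\BO,\BG)$ and is contained in $\sfin(\Tau,\Omega)$.
Theorem \ref{main} therefore follows from the positive results of \cite{BT} and
Theorems \ref{gamma} and \ref{tower} below. In both, the $\tau$-covers come from the next lemma.
For $Y\sbst\PN$ and $m\in\N$, put $V_m=\{y\in Y : m\in y\}$.

\begin{lem}\label{taulem}
Let $C\sbst\N$. Assume that the sets $y\cap C$, $y\in Y$, are infinite and pairwise $\as$-comparable,
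and that $V_m\neq Y$ for all $m\in C$. Then $\{V_m : m\in C\}$ is an open $\tau$-cover of $Y$.
\end{lem}
\begin{proof}
Every finite subset of $Y$ lies in some $V_m$ with $m\in C$. As none of these sets is $Y$, every point
lies in infinitely many distinct ones. Comparability is assumed.
\end{proof}

\subsection{The classes between $\sone(\BO,\BG)$ and $\sfin(\Tau,\Omega)$}

\begin{thm}\label{gamma}
Assume the Continuum Hypothesis. There are sets $Y\sbst X\sbst\PN$ such that $X$ satisfies
$\sone(\BO,\BG)$ and $Y$ does not satisfy $\sfin(\Tau,\Omega)$.
\end{thm}

Confining all later points of a construction to smaller and smaller perfect sets is a method of
Todor\v{c}evi\'c \cite{GM}, applied to Borel covers in \cite{Br96, Mil, MTZ}.
Spoiling a selection by pairs of points is also the idea of \cite{MTZ}.
Here the pairs must in addition be arranged in $\as$-chains, and we need perfect sets which leave room for this.

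Partition $\N$ into infinite sets $C_0,C_1,\dots$. For $k\ge2$, an \emph{array of size $k$} on a finite interval $J$
consists of pairwise disjoint nonempty \emph{blocks} $s(j,i)\sbst J$, where $j\le k$ and $i<k$, such that
$$s(j,i)\sbst C_j\quad (j<k),\qquad s(k,i)\sbst\bigcup_{n\ge k}C_n.$$
We call $j$ the \emph{row} of $s(j,i)$. A \emph{choice of size $k$} is a sequence
$\lambda=(\lambda_0,\dots,\lambda_k)$ of nonempty proper subsets of $\{0,\dots,k-1\}$. It determines the \emph{pattern}
$\bigcup_{j\le k}\bigcup_{i\in\lambda_j}s(j,i)$, whose \emph{norm} is $\min_j\min\{|\lambda_j|,k-|\lambda_j|\}$.
Subsets of $J$ which are not patterns have norm $0$.

A \emph{condition} $p$ is a sequence of arrays $s_l$, of sizes $k_l\to\infty$, on consecutive intervals
$J_l=[m_l,m_{l+1})$. The numbers $m_l$ are its \emph{endpoints}.
Conditions exist because the sets $C_n$ are infinite. Let $\|x\|_l$ be the norm of $x\cap J_l$, and
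$$[p]=\{x\sbst\N : \|x\|_l\ge1\text{ for almost all }l\}.$$
An array \emph{refines} $p$ if its interval is a union of intervals $J_l$, and each of its patterns meets
each of these $J_l$ in a pattern of $s_l$. Write $q\le p$ if almost all arrays of $q$ refine $p$.
This relation is transitive, and it implies that $[q]\sbst[p]$.

\begin{lem}\label{closed}
Every sequence $p_0\ge p_1\ge\dots$ of conditions has a lower bound.
\end{lem}
\begin{proof}
Choose $e_0<e_1<\dots$ such that $e_n$ is an endpoint of $p_n$, and all arrays of $p_n$ from $e_n$ on
have size at least $n$ and refine $p_0,\dots,p_n$. Then $e_{n+1}$ is an endpoint of $p_n$, too.
Use the arrays of $p_n$ on $[e_n,e_{n+1})$.
\end{proof}

\begin{lem}\label{pairs}
For each condition $p$ and each $g\in\NN$, there are $a,b\in[p]$ and $q\le p$ such that:
\begin{enumerate}
\item For all $n$, the sets $a\cap C_n$ and $b\cap C_n$ are infinite and almost equal.
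\item For all $n$, every element of $a\cap b\cap C_n$ is greater than $g(n)$.
\item $x\as a$ for all $x\in[q]$.
\end{enumerate}
\end{lem}
\begin{proof}
Dropping finitely many arrays, assume that $k_l\ge4$ for all $l$. Let $k'_l=\lfloor k_l/2\rfloor$, and
let $n_l\le k_l$ be maximal such that $g(n)<m_l$ for all $n<n_l$. Then $n_l\to\infty$.
Let $a$ be the union of all blocks $s_l(j,i)$ with $i<k'_l$. Let $b$ be the union of the blocks $s_l(j,i)$
such that either $j<n_l$ and $i<k'_l$, or $j\ge n_l$ and $i\ge k'_l$.

If $n<n_l$, then $a$ and $b$ have the same nonempty trace on $C_n\cap J_l$, and this trace lies above $g(n)$.
If $n\ge n_l$, then $a\cap b$ misses $C_n\cap J_l$. This gives (1) and (2).
The $l$th array of $q$ has size $k'_l$. It is obtained from $s_l$ by deleting the blocks with $i\ge k'_l$
and, for each $i<k'_l$, uniting the blocks $s_l(j,i)$ with $j\ge k'_l$. Its patterns are patterns of $s_l$ contained in $a$.
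\end{proof}

\begin{lem}\label{fusion}
Let $p$ be a condition, $A\sbst\PN$ be countable, and $\cU$ be a countable family of Borel sets such that
every finite subset of $A\cup[p]$ lies in a member of $\cU$. There are $q\le p$ and $U_0,U_1,\dots\in\cU$ such that
each element of $A\cup[q]$ belongs to almost all $U_n$.
\end{lem}
\begin{proof}
Let $Z=\{x : \|x\|_l\to\infty\}\sbst[p]$. If $x\in Z$ and $\|x\|_{l'}\ge r$ for all $l'\ge l$, put
$$N(x,l,r)=\{z\in Z : z\cap[0,m_l)=x\cap[0,m_l),\ \|z\|_{l'}\ge r\text{ for all }l'\ge l\}.$$
This set decreases as $l$ and $r$ increase, and it equals $N(z,l,r)$ for each of its elements $z$.
Hence these sets form a base for a topology on $Z$, which is finer than the usual one.
We work in this topology. Borel sets have the Baire property in it, so there are dense open sets
$O_0\supseteq O_1\supseteq\dots$, with intersection $G$, and open sets $U^\circ$ such that
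$U\cap G=U^\circ\cap G$ for all $U\in\cU$.

A \emph{$k$-coloring} of some arrays of $p$, of size at least $k$, gives each of their blocks a color in $\{0,\dots,k-1\}$.
It is \emph{$r$-rich} on an array if every color occurs at least $r$ times in every row of that array.
For a $k$-coloring $c$ and a choice $\lambda$ of size $k$, let $c[\lambda]$ be the union of the
colored blocks $s_l(j,i)$ whose color is in $\lambda_{\min\{j,k\}}$. For $r\ge1$, we have the following.
\begin{itemize}
\item[(a)] If $c$ is $r$-rich on $s_l$, then $\|c[\lambda]\|_l\ge r$ for all $\lambda$.
\item[(b)] If $c$ colors finitely many consecutive arrays and is $r$-rich on them, then the sets $c[\lambda]$ are the patterns of an
array of size $k$ which refines $p$. (Unite the blocks having the same color and the same value of $\min\{j,k\}$.)
\item[(c)] If $\|x\|_l\ge kr$, then for each $\lambda$ there is an $r$-rich $k$-coloring $c$ of $s_l$ with $c[\lambda]=x\cap J_l$.
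(In row $j$, distribute the colors in $\lambda_{\min\{j,k\}}$ among the blocks inside $x$, and the other colors among the other blocks.)
\end{itemize}

\smallskip
\noindent\emph{Claim.} Assume that $k\ge2$, $r\ge1$, and $k_{l'}\ge 2kr$ for all $l'\ge l$. There is an $r$-rich $k$-coloring $c$ of
the arrays $s_{l'}$, $l'\ge l$, such that $u\cup c[\lambda]\in G$ for all $u\sbst[0,m_l)$ and all choices $\lambda$ of size $k$.
\smallskip

We treat the countably many triples $(u,\lambda,n)$ one at a time. At a typical step, $c$ is defined on the arrays
$s_{l'}$ with $l\le l'<l_*$. We also have a number $r_*$ such that $k_{l'}\ge 2kr_*$ for all $l'\ge l_*$, and we are committed to
make $c$ $r_*$-rich from $l_*$ on. Initially, $l_*=l$ and $r_*=r$.

Consider the elements $x\in Z$ which agree with $u\cup c[\lambda]$ below $m_{l_*}$ and satisfy $\|x\|_{l'}\ge kr_*$ for all $l'\ge l_*$.
They form a nonempty open set, so one of them, $x$, is in $O_n$.
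Take $r^*>r_*$ and $l^*>l_*$ such that $N(x,l^*,r^*)\sbst O_n$ and $k_{l'}\ge2kr^*$ for all $l'\ge l^*$.
By (c), extend $c$ in an $r_*$-rich manner so that $u\cup c[\lambda]$ agrees with $x$ below $m_{l^*}$.
Continue with $l^*$ and $r^*$. By (a), the final set $u\cup c[\lambda]$ belongs to $Z$ and to $N(x,l^*,r^*)$, and therefore to $O_n$.
This proves the claim.

We now define increasing sequences $l_n$ and $r_n$, with $r_0=1$, such that $k_l\ge2(n+2)r_n$ for all $l\ge l_n$.
Given $l_n$ and $r_n$, apply the claim with $k=n+2$ to obtain a coloring $c_n$. Let $F_n\sbst G$ be the finite set of all points
$u\cup c_n[\lambda]$, where $u\sbst[0,m_{l_n})$. Pick $U_n\in\cU$ containing $F_n$ and the first $n$ elements of $A$.
Then $F_n\sbst U_n^\circ\cap O_n$. Take $r_{n+1}$, and then $l_{n+1}$, so large that the size requirement holds and
$$N(x,l_{n+1},r_{n+1})\sbst U_n^\circ\cap O_n\quad\text{for all }x\in F_n.$$
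The $n$th array of $q$ is given by (b), applied to $c_n$ on the arrays $s_l$ with $l_n\le l<l_{n+1}$. Thus $q\le p$.

Let $z\in[q]$. By (a), $z\in Z$, and for almost all $n$ we have $\|z\|_l\ge r_{n+1}$ for all $l\ge l_{n+1}$.
Moreover, for almost all $n$, $z$ agrees below $m_{l_{n+1}}$ with an element of $F_n$.
Hence $z\in U_n^\circ\cap O_n$ for almost all $n$. It follows that $z\in G$, and so $z\in U_n$ for almost all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
Let $\cU_\alpha$, $\alpha<\aleph_1$, list the countable families of Borel subsets of $\PN$, and let
$g_\alpha$, $\alpha<\aleph_1$, list $\NN$. We construct decreasing conditions $p_\alpha$, using Lemma \ref{closed} at limits, and
put finitely many points into $X$ at each stage. Let $A_\alpha$ be the set of points put into $X$ before stage $\alpha$.

If some finite subset of $A_\alpha\cup[p_\alpha]$ lies in no member of $\cU_\alpha$, put it into $X$ and let $q_\alpha=p_\alpha$.
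Otherwise, let $q_\alpha$ be given by Lemma \ref{fusion} for $p_\alpha$, $A_\alpha$ and $\cU_\alpha$.
In either case, apply Lemma \ref{pairs} to $q_\alpha$ and $g_\alpha$, obtaining $a_\alpha,b_\alpha\in[q_\alpha]$ and $p_{\alpha+1}\le q_\alpha$.
Put $a_\alpha$ and $b_\alpha$ into $X$. Finally, let $Y=\{a_\alpha,b_\alpha : \alpha<\aleph_1\}$.

Suppose that $\cU_\alpha$ is an $\omega$-cover of $X$. Then the second case occurred at stage $\alpha$, and $X\sbst A_\alpha\cup[q_\alpha]$.
Thus each point of $X$ is in almost all of the sets $U_n$ of Lemma \ref{fusion}. As no $U_n$ contains $X$, they form a $\gamma$-cover.
So every countable Borel $\omega$-cover of $X$ contains a $\gamma$-cover, and this is equivalent to $\sone(\BO,\BG)$ \cite{GN, ST}.

For $\alpha<\beta$ we have $a_\beta,b_\beta\as a_\alpha$. By Lemma \ref{pairs}(1), for each $n$ the sets $y\cap C_n$, $y\in Y$, are infinite and pairwise comparable.
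By Lemma \ref{pairs}(2),
\begin{equation}\label{miss}
\{a_\alpha,b_\alpha\}\not\sbst V_m\quad\text{whenever }m\in C_n\text{ and }m\le g_\alpha(n).
\end{equation}
In particular no $V_m$ is $Y$, and each $\cV_n=\{V_m : m\in C_n\}$ is a $\tau$-cover of $Y$.
Given finite sets $\cF_n\sbst\cV_n$, take $\alpha$ such that $\cF_n\sbst\{V_m : m\in C_n,\ m\le g_\alpha(n)\}$ for all $n$.
By \eqref{miss}, $\bigcup_n\cF_n$ is not an $\omega$-cover of $Y$.
\end{proof}

No stronger failure is possible within the diagram. Indeed, every subset of a member of $\sone(\BO,\BG)$
belongs to the hereditary classes (I) and (II), and hence to (IV). The set $Y$ belongs to no other class. In particular:

\begin{cor}
Under the Continuum Hypothesis, the conjunction of $\sone(\BG,\BG)$ and $\sone(\B,\B)$ does not imply $\sfin(\Tau,\Omega)$.\qed
\end{cor}

\subsection{The class $\sone(\BT,\B)$}
By the preceding remark, the last class needs a different example.

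\begin{thm}\label{tower}
Assume the Continuum Hypothesis. There are sets $Y\sbst X\sbst\PN$ such that $X$ satisfies $\sone(\BT,\B)$ and
$Y$ does not satisfy $\sone(\Tau,\cO)$.
\end{thm}

Filters on $\N$ are assumed proper and to contain the cofinite sets. Let $\cF$ be a $\sigma$-compact filter, and write it as an increasing union of compact sets $K_j$.
We use the topology of Mathias forcing with $\cF$, whose \emph{basic sets} are
$$[s,F]=\{x : s\sbst x\sbst s\cup F\}\qquad(s\in Q,\ F\in\cF,\ s\text{ lies below }\min F).$$
It is finer than the usual topology, so Borel sets have the Baire property.
It satisfies the Baire category theorem, since the basic sets are compact in the usual topology.
Basic sets with the same $s$ intersect, so disjoint families of nonempty open sets are countable.
In the next two lemmas, ``open'', ``dense'' and ``comeager'' refer to this topology.

We use the following observation.
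\begin{itemize}
\item[$(*)$] If $O$ is dense open, $[s,H]$ is basic and $j\in\N$, then there is a finite $w\sbst H$ such that
for every $F\in K_j$, some $v\sbst w\cap F$ satisfies $s\cup v\in O$.
\end{itemize}
Indeed, for each $F\in K_j$ the set $O\cap[s,F\cap H]$ contains a basic set, and hence a finite set $s\cup v$ with $v\sbst F\cap H$.
By the compactness of $K_j$, finitely many sets $v$ suffice. Let $w$ be their union.

\begin{lem}\label{preserve}
Let $O$ be dense open. For comeager many $t$, the family $\cF\cup\{t\}$ generates a $\sigma$-compact filter, in whose
topology $O$ is still dense and open.
\end{lem}
\begin{proof}
For $j,k\in\N$ and $s\sbst[0,k)$, let $W_{s,j,k}$ consist of the sets $t$ containing a finite $w\sbst[k,\infty)$ which satisfies the conclusion of $(*)$.
This set is open. It is dense: Given a basic set $[u,H]$, apply $(*)$ to $[s,H\sm[0,k)]$. Then $u\cup w\in[u,H]\cap W_{s,j,k}$.

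If $t$ belongs to all $W_{s,j,k}$, then for each $F\in\cF$ and each $s\sbst[0,k)$ there is a finite $v\sbst(F\cap t)\sm[0,k)$ with $s\cup v\in O$.
Applying this also to the dense open set $\PN\sm\{\emptyset\}$, with $s=\emptyset$, we see that for comeager many $t$ all sets $F\cap t$ are infinite.
Such $t$ generate with $\cF$ a filter, all of whose basic sets meet $O$.
This filter is a continuous image of $\cF\times\PN$, and its topology is finer than that of $\cF$.
\end{proof}

The first part of the next lemma is the known fact that Mathias forcing with a $\sigma$-compact filter adds no dominating real \cite{Br98}.

\begin{lem}\label{maps}
Let $\Psi:\PN\to\NN$ and $\Phi:\PN\to\PN$ be Borel, and let $H$ be comeager.
There are a comeager set $G$, a function $g\in\NN$ and a countable set $T\sbst H$ such that:
\begin{enumerate}
\item For each $x\in G$, $\Psi(x)(n)\le g(n)$ for infinitely many $n$.
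\item Either $\Phi[T]$ has two $\as$-incomparable elements, or for each $x\in G$ there is $y\in T$ with $\Phi(y)\as\Phi(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a comeager set $G_0\sbst H$ and open sets $O_{n,m}$, $O_m^1$, $O_m^0$ whose traces on $G_0$ are defined by
$\Psi(x)(n)=m$, by $m\in\Phi(x)$ and by $m\notin\Phi(x)$, respectively.

(1) The set $\bigcup_m O_{n,m}$ is dense. By $(*)$ there is $g(n)$ such that $\bigcup_{m\le g(n)}O_{n,m}$ meets all
basic sets $[s,F]$ with $s\sbst[0,n)$ and $F\in K_n$. Therefore $\bigcup_{n\ge k}\bigcup_{m\le g(n)}O_{n,m}$ is dense and open for each $k$.
Intersecting these sets with $G_0$, we get a comeager set on which (1) holds.

(2) For a basic set $P$, let
$$P^-=\{m : P\cap O_m^0=\emptyset\},\qquad P^+=\{m : P\cap O_m^1\neq\emptyset\}.$$
Then $P^-\sbst\Phi(x)\sbst P^+$ for all $x\in P\cap G_0$.
Let $\cD$ be the family of basic sets $R$ such that $P^+\as R^-$ for some basic set $P$.

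Suppose that $\bigcup\cD$ is dense. Then some countable $\cD_0\sbst\cD$ has a dense union.
For each $R\in\cD_0$, take a corresponding $P$ and put a point $y\in P\cap G_0$ into $T$.
For all $x\in R\cap G_0$ we have $\Phi(y)\sbst P^+\as R^-\sbst\Phi(x)$. Thus the second alternative holds on the comeager set $G_0\cap\bigcup\cD_0$.

Otherwise, there is a basic set $R_0$ such that $P^+\sm R^-$ is infinite for all basic $P,R\sbst R_0$.
Any such $P$ and $R$ can therefore be shrunk to basic subsets of $O_m^1$ and $O_m^0$, respectively, with $m$ as large as we wish.
Do this infinitely often, exchanging the roles of the two sets each time. In between, shrink both into the members of a sequence of
dense open sets whose intersection lies in $G_0$. The two decreasing sequences yield points $y,y'\in G_0$ such that
$\Phi(y)\sm\Phi(y')$ and $\Phi(y')\sm\Phi(y)$ are infinite. Let $T=\{y,y'\}$.
\end{proof}

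\begin{proof}[Proof of Theorem \ref{tower}]
Let $S_\alpha$, $\alpha<\aleph_1$, list the sets $S\sbst\N$ with $\sum_{m\in S}\frac1{m+1}<\infty$. Their complements form a $\sigma$-compact filter $\cF_0$.
List the Borel maps as in Lemma \ref{maps} as $\Psi_\alpha$ and $\Phi_\alpha$, $\alpha<\aleph_1$.
We construct sets $t_\alpha\sbst\N$, countable sets $T_\alpha\sbst\PN$, and increasing countable families $\cE_\alpha$.
The filter $\cF_\alpha$ generated by $\cF_0\cup\{t_\beta : \beta<\alpha\}$ will be $\sigma$-compact, and all members of
$\bigcup_{\beta<\alpha}\cE_\beta$ will be dense and open in its topology. These requirements persist at limit stages,
where every basic set is basic at all sufficiently late earlier stages.

At stage $\alpha$, work in the topology of $\cF_\alpha$. Apply Lemma \ref{maps} to $\Psi_\alpha$, $\Phi_\alpha$ and the intersection $H$ of all
members of $\bigcup_{\beta<\alpha}\cE_\beta$. Let $T_\alpha$ be the resulting countable set.
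Extend $\bigcup_{\beta<\alpha}\cE_\beta$ to a nonempty countable family $\cE_\alpha$ of dense open sets, whose intersection $G_\alpha$ is contained in the resulting comeager set.
For each $\beta<\alpha$, the set $\{x : x\as t_\beta\}$ is dense and open. Hence we can pick
$$t_\alpha\in G_\alpha\cap[\emptyset,\N\sm S_\alpha]$$
which is almost contained in all earlier $t_\beta$, and satisfies Lemma \ref{preserve} for all members of $\cE_\alpha$.
In particular, $t_\alpha$ is infinite.

Let $Y=\{t_\alpha : \alpha<\aleph_1\}$ and $X=Y\cup\bigcup_\alpha T_\alpha$. All points chosen after stage $\alpha$ lie in $G_\alpha$, so $X\sm G_\alpha$ is countable.

Let $\{U_m : m\in\N\}$ be a Borel $\tau$-cover of $X$, enumerated without repetitions. The map $x\mapsto\{m : x\in U_m\}$ is some $\Phi_\alpha$, and
$\Phi_\alpha[X]$ is a $\as$-chain of infinite sets. So the second alternative of Lemma \ref{maps}(2) held at stage $\alpha$, and
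the countable set $\Phi_\alpha[T_\alpha\cup(X\sm G_\alpha)]$ is coinitial in this chain.
Thus some infinite set $A$ is almost contained in all elements of the chain, and $\{U_m : m\in A\}$ is a $\gamma$-cover of $X$.

Given Borel $\tau$-covers $\cU_n$ of $X$, take $\gamma$-covers $\{U^n_m : m\in\N\}\sbst\cU_n$.
Let $\Psi(x)(n)$ be the least $k$ such that $x\in U^n_m$ for all $m\ge k$, or $0$ if there is none. Then $\Psi$ is some $\Psi_\alpha$.
Take $g$ eventually dominating the function of Lemma \ref{maps}(1) and the countably many elements of $\Psi[X\sm G_\alpha]$.
Then $\{U^n_{g(n)} : n\in\N\}$ covers $X$. So $X$ satisfies $\sone(\BT,\B)$.

Each singleton is some $S_\alpha$, so no $V_m$ is $Y$. By Lemma \ref{taulem}, the families $\{V_m : m\ge2^n\}$ are $\tau$-covers of $Y$.
If $m_n\ge2^n$ for all $n$, then $\{m_n : n\in\N\}$ is some $S_\alpha$, and $t_\alpha\notin\bigcup_nV_{m_n}$.
Hence $Y$ does not satisfy $\sone(\Tau,\cO)$.
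\end{proof}

\section{The Menger conjecture}\label{secM}

Menger conjectured that his property implies $\sigma$-compactness.
The counter-example of size $\fd$ in \cite{BT} satisfies $\sone(\Gamma,\cO)$.
It is shown there to satisfy $\ufin(\Gamma,\Omega)$ under NCF, and $\sfin(\Omega,\Omega)$ under either of two hypotheses, each of which makes $\fd$ regular.
Tsaban and Zdomskyy \cite{TZ} obtained examples of size $\fd$ with these two properties from the regularity of $\fd$ alone.
The properties $\sone(\Gamma,\cdot)$ in products of such sets are studied in \cite{PSZ}.
For singular $\fd$, the existence of a nontrivial set with the Scheepers property is recorded as open in \cite[Section 2]{KSZ}.
We show that no hypothesis is needed.

A set $M\supseteq Q$ is \emph{$\fd$-concentrated} on $Q$ if $|M\sm U|<\fd$ for all open $U\supseteq Q$.
Such sets satisfy $\sone(\Gamma,\cO)$ \cite{BT, Book}. This property implies Menger's and excludes perfect subsets, and a set satisfies
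$\sfin(\Omega,\Omega)$ if, and only if, all of its finite powers are Menger \cite{JMSS}. Dominating subsets of $\NN$ are not Menger.

\begin{thm}\label{menger}
There is a set $M$, with $Q\sbst M\sbst\PN$, such that:
\begin{enumerate}
\item $|M|=\fd$, $M$ is $\fd$-concentrated on $Q$, and $M\sm Q$ is dominating.
Thus, $M$ satisfies $\sone(\Gamma,\cO)$ and has no perfect subset, and $M\sm Q$ is not Menger.
\item $M$ satisfies $\sfin(\Gamma,\Omega)$, and in particular $\ufin(\Gamma,\Omega)$.
\item If $\fd$ is regular or $\fd=\fc$, then all finite powers of $M$ satisfy $\sone(\Gamma,\cO)$.
In particular, in this case $M$ satisfies $\sfin(\Omega,\Omega)$.
\end{enumerate}
\end{thm}

The new case is that of singular $\fd$. Scales of length $\cf(\fd)$ appear in \cite{TZ}, and covering a set by means of the intervals
it omits goes back to \cite{GM} (see also \cite{Book}). We place $\fd$ many points inside only $\cf(\fd)$ many sparse sets.
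When $\fd$ is singular, the omitted intervals can then be handled together with any set of size less than $\fd$.

\begin{proof}
Let $\kappa=\cf(\fd)$. Fix a dominating family of size $\fd$, taking all of $\NN$ if $\fd=\fc$, and write it as a union of $\kappa$ sets of size less than $\fd$.
For a large regular $\theta$, choose recursively an increasing chain $N_i$, $i<\kappa$, of elementary submodels of $H(\theta)$, and infinite sets $t_i\sbst\N$, such that:
\begin{itemize}
\item $|N_i|<\fd$, and $\bigcup_iN_i$ contains the dominating family;
\item $t_i\in N_{i+1}$, and $t_i\not\le^* f$ for all $f\in N_i\cap\NN$.
\end{itemize}
Define
$$X_i=\{t_i\circ d : d\in N_i\cap\NN\text{ is strictly increasing}\},\qquad M=Q\cup\bigcup_{i<\kappa}X_i.$$
The elements of $X_i$ are subsets of $t_i$. Since $d\le t_i\circ d$, the set $M\sm Q$ is dominating, and $|M|=\fd$.
The set $M_i=Q\cup\bigcup_{j<i}X_j$ is contained in $N_i$, so $|M_i|<\fd$.

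For a finite $E\sbst\kappa$, let $t_E=\bigcup_{j\in E}t_j$. Given an infinite $A\sbst\N$ and $h\in\NN$, say that $i<\kappa$ is
\emph{good} for $(A,h)$ if for each finite $E\sbst[i,\kappa)$ there are infinitely many $n\in A$ with $t_E\cap[n,h(n))=\emptyset$.

\begin{lem}\label{good}
If $A,h\in N_i$, then $i$ is good for $(A,h)$. For arbitrary $A$ and $h$, all sufficiently large $i<\kappa$ are good.
\end{lem}
\begin{proof}
Let $A,h\in N_i$ and $j\ge i$. Take in $N_i$ an increasing sequence of elements $a_k\in A$ with $h(a_k)\le a_{k+1}$.
If $t_j$ met $[a_k,h(a_k))$ for all $k\ge k_0$, then $t_j(k)<a_{k_0+k+1}$ for all $k$, contrary to the choice of $t_j$.
So $A'=\{n\in A : t_j\cap[n,h(n))=\emptyset\}$ is infinite, and $A'\in N_{j+1}$.
Repeating this along the elements of $E$, in increasing order, proves the first assertion.

For the second, let $a(n)$ be the least element of $A$ which is at least $n$. Take $i$ and $f\in N_i$ with $h\circ a\le^* f$.
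For large $n$, a set omitting $[n,f(n))$ also omits $[a(n),h(a(n)))$. Since $i$ is good for $(\N,f)$, it is good for $(A,h)$, and so are all larger ordinals.
\end{proof}

(1) Let $U\supseteq Q$ be open. As $U$ contains the finitely many subsets of $[0,n)$, there is $h(n)$ such that
$U$ contains every set which omits $[n,h(n))$. If $i$ is good for $(\N,h)$, then $M\sm U\sbst M_i$.

\smallskip
(3) Assume that $\fd$ is regular or $\fd=\fc$, and fix $k\ge1$. We first prove the following.

\smallskip
\noindent\emph{Claim.} Let $i<\kappa$, and for each $n$ let $\{U^n_m : m\in\N\}$ be an open $\gamma$-cover of $M^k$, enumerated without repetitions.
There are $g\in\NN$ and $j\in(i,\kappa)$ such that $\bigcup_nU^n_{g(n)}$ contains all tuples with coordinates in $M_i\cup\bigcup_{j'\ge j}X_{j'}$.
\smallskip

We take the sets $U^n_m$ to be open in $\PN^k$. Let $y$ range over the partial functions from $\{1,\dots,k\}$ to $M_i$.
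Let $R(y,n)\sbst M^k$ be the finite set of tuples extending $y$ whose other coordinates are subsets of $[0,n)$.
Let $f_y(n)$ be minimal such that $R(y,n)\sbst U^n_m$ for all $m\ge f_y(n)$.
There are fewer than $\fd$ functions $f_y$, so there is $g$ such that all sets $A_y=\{n : f_y(n)\le g(n)\}$ are infinite.
For $n\in A_y$, let $h_y(n)>n$ be minimal such that $U^n_{g(n)}$ contains every tuple extending $y$ whose other coordinates omit $[n,h_y(n))$.
For $n\notin A_y$, let $h_y(n)=n+1$.

Some $j>i$ is good for all pairs $(A_y,h_y)$. If $\fd$ is regular, this follows from the second assertion of Lemma \ref{good}.
If $\fd=\fc$, take $j>i$ such that $N_j$ contains $g$ and a real coding the sets $U^n_m$.
Every $y$ is in $N_j$, hence so are $A_y$ and $h_y$, and the first assertion applies.

Given a tuple as in the claim, let $y$ consist of its coordinates in $M_i$. The other coordinates are subsets of $t_E$ for some finite $E\sbst[j,\kappa)$.
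So they all omit $[n,h_y(n))$ for some $n\in A_y$, and the tuple is in $U^n_{g(n)}$. This proves the claim.

Now split a given sequence of $\gamma$-covers of $M^k$ into $k+1$ infinite subsequences, and apply the claim to them in turn.
We obtain ordinals $0=i_0<i_1<\dots<i_{k+1}$, where the $l$th application ($l=0,\dots,k$) has $i=i_l$ and $j=i_{l+1}$.
For a tuple in $M^k$, assign to each infinite coordinate an index $j$ such that it lies in $X_j$.
One of the $k+1$ intervals $[i_l,i_{l+1})$ contains none of these indices, and the $l$th selection covers the tuple.

\smallskip
(2) If $\fd$ is regular, then (3) gives $\sfin(\Omega,\Omega)$, which implies $\sfin(\Gamma,\Omega)$. So assume that $\kappa<\fd$.
Let $\cU_n$, $n\in\N$, be $\gamma$-covers of $M$ by open subsets of $\PN$.
For each $n$, choose distinct $U^n_0,U^n_1,\dots\in\cU_n$ such that $U^n_m$ contains all subsets of $[0,m)$.
Choose $h\in\NN$ such that for all $n\le m$,
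$$x\cap[m,h(m))=\emptyset\quad\text{implies}\quad x\in U^n_m.$$
Let $i$ be good for $(\N,h)$. For finite sets $F\sbst M_i$ and $E\sbst[i,\kappa)$, let $f_{F,E}(n)$ be the least $m\ge n$ such that
$$F\sbst U^n_m\quad\text{and}\quad t_E\cap[m,h(m))=\emptyset.$$
It exists because the first requirement holds for almost all $m$, and the second for infinitely many $m$.
The number of pairs $(F,E)$ is at most $|M_i|\cdot\kappa<\fd$.
Hence there is $g\in\NN$ such that for each pair, $f_{F,E}(n)\le g(n)$ for some $n$. Let $\cF_n=\{U^n_m : m\le g(n)\}$.

Every finite subset of $M$ is contained in $F\cup P(t_E)$ for some pair $(F,E)$.
If $m=f_{F,E}(n)\le g(n)$, then $F\cup P(t_E)\sbst U^n_m\in\cF_n$. Thus $\bigcup_n\cF_n$ is an $\omega$-cover of $M$.
\end{proof}

Since $\cf(\fd)$ is uncountable, the hypothesis in (3) holds whenever $\fc\le\aleph_{\omega_1}$.

\begin{cor}
If $\fc\le\aleph_{\omega_1}$, then some set of reals of size $\fd$, with no perfect subset, is Menger in all finite powers.\qed
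\end{cor}

We were unable either to remove the hypothesis from (3) or to show that some hypothesis is necessary.
What remains of the question raised in \cite{BT} is the following.

\begin{prob}
Assume that $\cf(\fd)<\fd<\fc$. Must there be a set of reals of size $\fd$ satisfying $\sfin(\Omega,\Omega)$?
\end{prob}

\end{document}
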